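\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On Matrices of Low Rank and Incidences in Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of $q$ real numbers. We ask how many matrices of a fixed size with entries in $A$ can have a given rank or a given determinant, and we treat both questions as problems on incidences between points and flats. We settle the first question asymptotically. For $m\ge n>r\ge1$, the largest possible number of $m\times n$ matrices of rank $r$ is $(\kappa+o(1))q^{mr+n-r}$, with an explicit constant $\kappa$. Moreover, for every $A$, all but $O(q^{mr+n-r-c})$ of these matrices owe their rank to proportional rows or columns, where $c>0$. In particular, for $n\ge3$ the largest possible number of singular $n\times n$ matrices is $\big(\frac{2n(n-1)}{n+1}+o(1)\big)q^{n^2-n+1}$. We also prove that, up to logarithmic factors, a nonzero determinant repeats at most $q^{n^2-n+2-\frac3{n+1}}$ times, and that there are at least $q^{n-1+\frac1n}$ distinct determinants.
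\end{abstract}

\section{Introduction and preliminaries}
\subsection{Incidences between points and flats}
Let $P$ be a finite set of points in $\R^d$. An \emph{$s$-flat} is an affine subspace of dimension $s$, and an \emph{incidence} is a point of $P$ together with a flat that contains it. In the plane, incidences are governed by the theorem of Szemer\'edi and Trotter, which we use in the following form:

\begin{theorem}[\cite{ST83}]\label{st}
Given $N$ points in the plane and $k\ge2$, the number of lines that contain at least $k$ of the points is $O(N^2/k^3+N/k)$.
\end{theorem}

Nothing similar holds for flats of higher dimension, since many of them may share a line that contains all of $P$. The known bounds therefore exclude large complete bipartite subgraphs \cite{AS07} or degenerate flats \cite{ET05}. For Cartesian products and evenly spread sets, one can also divide space into axis-parallel cells \cite{SoT,SdZ,SS}.

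Farber, Ray and Smorodinsky \cite{FRS} used incidences to study the minors of totally positive matrices. Once all but one of the vectors in a determinant are fixed, prescribing its value confines the last vector to a hyperplane. Thus many equal minors give many incidences, and few distinct minors give a cover of the points by few parallel hyperplanes. In their setting, total positivity rules out the degenerate configurations. We apply the same correspondence to a problem in which degenerate configurations cannot be avoided, and in fact supply the main term.

\subsection{Matrices with entries from a finite set}
Let $A\subset\R$ be a set of size $q$. Denote by $R_{m,n}(A,r)$ the number of $m\times n$ matrices of rank $r$ with entries in $A$, and by $D_n(A,t)$ the number of $n\times n$ matrices with entries in $A$ and determinant $t$. The dimensions $m\ge n$ are fixed and $q$ grows. Linear algebra gives $R_{m,n}(A,r)=O(q^{r(m+n-r)})$ and $D_n(A,t)=O(q^{n^2-1})$, and over finite fields these bounds are attained. For intervals of integers both quantities are well understood \cite{DRS,Kat}. For arbitrary real sets, Shkredov and Shparlinski obtained a power saving:

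\begin{theorem}[\cite{SS}]
For all $t$ we have $D_3(A,t)=O(q^{15/2})$, and $D_n(A,t)=O(q^{n^2-2+2/n})$ for $n\ge4$. For $t\ne0$ and $n\ge3$ we also have $D_n(A,t)=O(q^{n^2-13/8-\eta})$, with an absolute constant $\eta>0$.
\end{theorem}

Manning, Ostafe and Shparlinski, following work of Alon and Solymosi \cite{AlS}, proved stronger bounds under a multiplicative hypothesis:

\begin{theorem}[\cite{MOS}]
Suppose that $A$ lies in a multiplicative group of bounded rank. Then $D_n(A,0)=O(q^{n^2-\lceil n/2\rceil})$. If $2n\le m+r$, then $R_{m,n}(A,r)=O(q^{mr+n-r})$.
\end{theorem}

They also observed that a geometric progression has $\Omega(q^{mr+n-r})$ matrices of rank $r$, and so $\Omega(q^{n^2-n+1})$ singular matrices. For $n\ge4$ these results leave the exponent of the number of singular matrices undetermined, even for subsets of a fixed group.

We determine the maximum of $R_{m,n}(A,r)$ over all real sets, for all $m\ge n>r\ge1$, including the leading constant (Theorem~\ref{main}). Geometric progressions turn out to be asymptotically extremal. For singular matrices of order $n\ge3$ the answer is
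$$
\max_{|A|=q}D_n(A,0)=\frac{2n(n-1)}{n+1}\,q^{n^2-n+1}+O(q^{n^2-n+1-c}),\qquad c=c(n)>0.
$$
For every $A$, the singular matrices without two proportional rows or columns fit into the error term. In the opposite regime, where $A$ is fixed and $n$ grows, the singularity asymptotics were recently found by Hu, Song and Wu \cite{HSW}.

We then turn to nonzero determinants and to the number of distinct determinants. For the latter, the argument of Arutyunyan \cite{Aru} gives the lower bound $q^{\Omega(\log n)}$ (see \cite{SS}). We do not settle these two problems, but in each of them we determine the exponent up to an additive error smaller than $2$.

\subsection{Paper organization}
Section~\ref{sec:grid} contains the incidence estimates for grids. In Section~\ref{sec:rank} we state the main theorem and treat rectangular matrices. Square matrices need tools from additive combinatorics and are handled in Section~\ref{sec:square}. Section~\ref{sec:det} deals with repeated and distinct determinants, and Section~\ref{sec:open} lists open problems.

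Throughout, matrices have entries in $A$ unless stated otherwise, $q$ is large, and logarithms are to base $2$. Implied constants depend only on the dimensions, and $\tO$ also hides a bounded power of $\log q$. We often use the fact that an $s$-flat contains at most $q^s$ points of $A^d$.

\section{Incidences between a grid and flats in $\R^d$}\label{sec:grid}
Put $L=\lceil\log q\rceil$. For $0\le i\le L$, list $A$ in increasing order and cut it into consecutive runs of $2^i$ elements, the last of which may be shorter. A \emph{box of level $i$} in $A^d$ is a product of $d$ such runs. It has at most $2^{di}$ points, and for $i\ge1$ it is a union of at most $2^d$ boxes of level $i-1$.

\begin{lemma}\label{crossing}
Let $i\le i'$. Among the boxes of level $i$ inside a given box of level $i'$, an $s$-flat meets $O(2^{s(i'-i)})$.
\end{lemma}
\begin{proof}
These boxes are separated from one another by fewer than $d2^{i'-i}$ axis-parallel hyperplanes that avoid $A^d$. The hyperplanes cut an $s$-flat that meets $A^d$ into $O(2^{s(i'-i)})$ regions, and each region meets at most one of the boxes.
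\end{proof}

We make no non-degeneracy assumption on a flat. Instead, we record the levels at which it is degenerate near a given point. The numbers $\lambda_s$ below imitate the successive minima of a lattice, which are the usual tool for integer matrices \cite{Kat}.

\begin{definition}
Let $F$ be a flat and $p\in F\cap A^d$. The \emph{order} $j$ of $F$ is the dimension of the affine hull of $F\cap A^d$. We call $F$ \emph{spanned} if $j=\dim F$. For $1\le s\le j$, let $\lambda_s$ be the least level at which the points of $F$ in the box of $p$ have an affine hull of dimension at least $s$. The sequence $1\le\lambda_1\le\dots\le\lambda_j\le L$ is the \emph{profile} of $p$, and the \emph{weight} of the incidence is
$$
w(p,F)=\prod_{s=1}^j2^{L-\lambda_s}.
$$
\end{definition}

The weight is a power of $2$ between $1$ and $q^j$. It does not change when $F$ is replaced by the affine hull of $F\cap A^d$. The next lemma says that a flat has few light incidences, and a point has few heavy ones.

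\begin{lemma}\label{weights}
Let $W\ge1$.
\begin{enumerate}
\item[(a)] A flat $F$ contains $\tO(W)$ points $p\in A^d$ with $w(p,F)\le W$.
\item[(b)] A point $p\in A^d$ lies on $\tO((q^j/W)^d)$ spanned $j$-flats $F$ with $w(p,F)\ge W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are obvious for flats of order $0$. For order $j\ge1$ there are at most $L^j$ profiles, so we may fix the profile.

(a) Put $\lambda_0=0$, and let $N_s$ be the number of boxes of level $\lambda_s$ that contain a point of $F$ with the given profile. Lemma~\ref{crossing} gives $N_j=O(2^{j(L-\lambda_j)})$. We claim that
$$
N_s=O\big(2^{s(\lambda_{s+1}-\lambda_s)}N_{s+1}\big)\qquad(0\le s<j).
$$
This is clear if $\lambda_s=\lambda_{s+1}$. Otherwise, at most $2^dN_{s+1}$ boxes of level $\lambda_{s+1}-1$ contain a point with the given profile. In each of them the points of $F$ lie in an $s$-flat, by the definition of $\lambda_{s+1}$, and Lemma~\ref{crossing} proves the claim. Multiplying these inequalities gives $N_0=O(\prod_s2^{L-\lambda_s})=O(W)$, and $N_0$ is the number of points with the given profile.

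(b) For $s=1,\dots,j$, the box of level $\lambda_s$ that contains $p$ has a point $p_s\in F$ outside the affine hull of $p,p_1,\dots,p_{s-1}$. The points $p,p_1,\dots,p_j$ determine $F$, and the number of choices for them is at most $\prod_s2^{d\lambda_s}\le(2^{Lj}/W)^d$.
\end{proof}

\section{Matrices of a given rank}\label{sec:rank}
Let $m\ge n$. We call an $m\times n$ matrix of rank $r$ \emph{trivial} if its columns lie on $r$ lines through the origin, or if $m=n$ and its rows do. Put
$$
\kappa(m,n,r)=\theta\sum_{\{I_1,\dots,I_r\}}\ \prod_{l=1}^r\frac{m!\,|I_l|!}{(m+|I_l|-1)!}.
$$
The sum is over the partitions of $\{1,\dots,n\}$ into $r$ nonempty blocks. The factor $\theta$ is $2$ if $m=n$ and $r\ge2$, and is $1$ otherwise. For example, $\kappa(n,n,n-1)=\frac{2n(n-1)}{n+1}$ for $n\ge3$.

\begin{theorem}\label{main}
Let $m\ge n>r\ge1$. There is $c=c(m,n)>0$ such that the following hold for every set $A$ of $q$ real numbers.
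\begin{enumerate}
\item[(i)] The number of non-trivial $m\times n$ matrices of rank $r$ is $O(q^{mr+n-r-c})$.
\item[(ii)] $R_{m,n}(A,r)\le\kappa(m,n,r)\,q^{mr+n-r}+O(q^{mr+n-r-c})$, and equality holds for $A=\{1,2,4,\dots,2^{q-1}\}$.
\end{enumerate}
\end{theorem}

The proof occupies this section and the next one.

\subsection{Slices of the row space}
Let $B\subset\R^n$ be a linear subspace of dimension $r$, let $v\in B\cap A^n$ be nonzero, and let $v_i$ be its first nonzero coordinate. The \emph{slice} of $v$ is the flat
$$
\{x\in B:\ x_i=v_i,\text{ and }x_l=0\text{ whenever }v_l=0\}.
$$
By deleting the $i$th coordinate we regard it as a flat in $\R^{n-1}$. The \emph{order} of $v$ is the order $j$ of its slice, and the \emph{weight} of $v$ is the weight of its incidence with the slice. The slice misses the origin of $\R^n$, so its grid points span a linear subspace of $B$ of dimension $j+1$. In particular $j\le r-1$, and we call $v$ \emph{full} if $j=r-1$. Since $B$ has $O(q)$ slices, Lemma~\ref{weights}(a) shows that
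\begin{equation}\label{light}
B\cap A^n\text{ has }\tO(qW)\text{ vectors that are zero or of weight at most }W.
\end{equation}
For the rows of a matrix these notions refer to its row space. The \emph{weight of a matrix} is the largest weight of a nonzero row.

\begin{lemma}\label{count}
Let $W\ge W'\ge1$ and $0\le j\le r-1$. Consider the $m\times n$ matrices of rank $r$ and weight at most $W$ that have a row of order $j$ and weight at least $W'$. Their number is
$$
\tO\Big(q^{nr+m-r}\,\frac{W^{m-r+j}}{(W')^{n-1}}\Big).
$$
\end{lemma}
\begin{proof}
There are $O(q^n)$ choices for the special row. By Lemma~\ref{weights}(b), there are $\tO((q^j/W')^{n-1})$ choices for the affine hull of the grid points of its slice. This gives a $(j+1)$-dimensional subspace of the row space $B$. Some $r-1-j$ further rows complete it to $B$, and there are $O(q^{n(r-1-j)})$ choices for them. Now $B$ is known, and by \eqref{light} each of the other $m-r+j$ rows has $\tO(qW)$ choices. The product of these numbers is the stated bound.
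\end{proof}

Taking a row of the largest weight, and recalling that weights are powers of $2$ not exceeding $q^{r-1}$, we get:

\begin{corollary}\label{rough}
Let $m\ge n\ge r\ge1$. There are $\tO(q^{nr+m-r}W^{m-n})$ matrices of rank $r$ and weight $W$. Hence $R_{m,n}(A,r)=\tO(q^{mr+n-r})$.
\end{corollary}

\subsection{Rectangular matrices}
\begin{theorem}\label{rect}
Part (i) of Theorem~\ref{main} holds when $m>n$.
\end{theorem}
\begin{proof}
Matrices of rank $1$ are trivial, so let $r\ge2$. Put $\eps=1/(20n^2)$ and $\sigma=2n\eps$. By Corollary~\ref{rough}, there are $\tO(q^{mr+n-r-\eps})$ matrices of weight at most $q^{r-1-\eps}$.

A row of larger weight is full, so its slice determines the row space $B$. There are $\tO(q^{n+(n-1)\eps})$ choices for such a row together with its slice. The matrices that have such a row and satisfy $|B\cap A^n|\le q^{r-\sigma}$ therefore number
$$
\tO\big(q^{n+(n-1)\eps}\,q^{(r-\sigma)(m-1)}\big)=O(q^{mr+n-r-\eps}).
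$$

It remains to count the subspaces $B$ with more than $q^{r-\sigma}$ grid points. After a permutation of the coordinates, $B$ is given by $x_l=\ell_l(x_1,\dots,x_r)$ for $r<l\le n$. Each of these linear forms $\ell$ maps at least $q^{r-\sigma}$ points of $A^r$ into $A$.

If $\ell=ax_i$, then $a$ has at least $q^{1-\sigma}-1$ representations as a ratio of two elements of $A$. There are $O(q^{1+\sigma})$ such forms.

Suppose that $\ell$ has two nonzero coefficients, say $a_1$ and $a_2$. Fix $x_3,\dots,x_r$ so that at least $q^{2-\sigma}$ pairs $(x_1,x_2)\in A^2$ are mapped into $A$. As $x_2$ varies, the graphs of $x_1\mapsto\ell(x)$ are distinct lines of slope $a_1$. At least $q^{1-\sigma}/2$ of them contain at least $q^{1-\sigma}/2$ points of $A^2$. By Theorem~\ref{st}, only $O(q^{1+3\sigma})$ lines contain that many points of $A^2$, so there are $O(q^{4\sigma})$ possible values of $a_1$. The same applies to every nonzero coefficient, which leaves $O(q^{4r\sigma})$ forms of this kind.

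For a non-trivial matrix, at least one of the $n-r$ forms is of the second kind. Hence there are $O(q^{(1+\sigma)(n-r-1)+4r\sigma})=O(q^{n-r-1/2})$ choices for $B$. Each of them is the row space of at most $q^{mr}$ matrices.
\end{proof}

\section{Square matrices and multiplicative structure}\label{sec:square}
When $m=n$, the bound of Corollary~\ref{rough} is the same for all weights, and the saving has to come from elsewhere. We show that the bound can be nearly attained only when the entries lie in a multiplicative group of small rank. We begin with that case. In the first three subsections we assume $2\le r<n$, and we put
$$
S=q^{nr+n-r}.
$$

\subsection{Entries from a group}
As in \cite{AlS,MOS}, we use a theorem of Amoroso and Viada:

\begin{theorem}[{\cite[Theorem 6.2]{AV}}]\label{av}
Let $\Gamma$ be a subgroup of $\R^*$ of rank $\rho$, and let $a_1,\dots,a_k\in\R^*$. The equation $a_1y_1+\dots+a_ky_k=1$ has at most $(8k)^{4k^4(k+k\rho+1)}$ solutions in $\Gamma^k$ for which no nonempty subsum vanishes.
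\end{theorem}

A \emph{toric set} is a set $\{(v_1e^{u_1},\dots,v_Ne^{u_N}):u\in U\}$, where $v\in(\R^*)^N$ and $U$ is a linear subspace of $\R^N$. It contains at most $q^{\dim U}$ points of $A^N$. The following standard consequence of Theorem~\ref{av} is a quantitative case of a theorem of Laurent \cite{Lau}.

\begin{lemma}\label{toric}
Let $V$ be either a linear subspace of $\R^n$ or the set of real $n\times n$ matrices of rank at most $r$. The points of $V$ with all coordinates in $\Gamma$ are covered by $2^{O(\rho+1)}$ toric sets contained in $V$.
\end{lemma}
\begin{proof}
The set $V$ is defined by $O(1)$ polynomials with $O(1)$ terms each. At a given point, split the terms of every polynomial into minimal vanishing subsums. Dividing such a subsum by one of its terms gives an equation as in Theorem~\ref{av}, whose unknowns are ratios of monomials. So there are $2^{O(\rho+1)}$ possibilities for the splittings, the values of these ratios, and the signs of the coordinates. Prescribing the ratios imposes affine linear conditions on the logarithms of the absolute values of the coordinates. Hence the real points with the same signs and ratios form a toric set, and all the subsums vanish on it.
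\end{proof}

\begin{lemma}\label{free}
Let $M$ be a real $n\times n$ matrix that lies in a toric set of matrices of rank at most $r$. Suppose that the corresponding subspace $U$ projects onto the whole space $\R^{r\times n}$ of the first $r$ rows. Then every row of $M$ is proportional to one of the first $r$ rows.
\end{lemma}
\begin{proof}
Write the toric set with base point $M=(v_{ij})$, and let $(w_j)$ be one of the last $n-r$ rows. A linear right inverse of the projection gives linear forms $\varphi_1,\dots,\varphi_n$ on $\R^{r\times n}$ with the following property. For every real $Z=(z_{ij})$, the rows $(v_{ij}e^{z_{ij}})_j$, $i\le r$, together with the row $(w_je^{\varphi_j(Z)})_j$, have rank at most $r$. The minors are entire functions of $Z$, so the same holds for complex $Z$. Translate $Z$ by complex logarithms of the $v_{ij}$. We obtain nonzero $b_j\in\C$ such that the matrix with columns
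$$
\big(e^{y_j(1)},\dots,e^{y_j(r)},\ b_je^{\varphi_j(Y)}\big),\qquad j=1,\dots,n,
$$
has rank at most $r$ for every $Y=(y_1,\dots,y_n)\in(\C^r)^n$.

Let $j\ne k$. For a generic $Y$ with $y_j=y_k$, the first $r$ rows are independent, because $n-1\ge r$. The last row is then a combination of them, so its $j$th and $k$th entries agree. By continuity they agree on the whole subspace $y_j=y_k$. It follows that $b_j=b_k$, and that $\varphi_j(Y)-\varphi_k(Y)=f_{jk}(y_j-y_k)$ for a linear form $f_{jk}=f_{kj}$ on $\C^r$. Adding these identities for the three pairs in a triple $j,k,l$ shows that $f_{jk}=f_{kl}=f_{lj}$. As $n\ge3$, all the $f_{jk}$ equal one form $f$, and the last row is proportional to $(e^{f(y_j)})_j$.

The $n\ge r+1$ points $y_j$ are arbitrary, so the functions $e^{y(1)},\dots,e^{y(r)},e^{f(y)}$ are linearly dependent. Exponentials of distinct linear forms are independent, and therefore $f(y)=y(i)$ for some $i$. Thus the last row is always proportional to the $i$th row, and in particular it is so at $Z=0$.
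\end{proof}

\begin{theorem}\label{group}
Let $\Gamma$ be a subgroup of $\R^*$ of rank $\rho$. The number of non-trivial $n\times n$ matrices of rank $r$ with entries in $A\cap\Gamma$ is at most $2^{O(\rho+1)}S/q$.
\end{theorem}
\begin{proof}
Given $v\in(\R^*)^n$ and a partition of the coordinates into $j$ blocks, consider the vectors $x$ for which $x_i/v_i$ is constant on every block. They form a $j$-dimensional subspace, which we call a \emph{block subspace}. It is determined by the partition and by any one of its points in $(\R^*)^n$. By the independence of exponentials, the linear span of a toric set is a block subspace, in which $i$ and $l$ share a block when $u_i=u_l$ on $U$. By Lemma~\ref{toric}, for every subspace $B$ we may therefore fix a cover of $B\cap\Gamma^n$ by at most $K=2^{O(\rho+1)}$ block subspaces contained in $B$.

Let $M$ be a non-trivial matrix with row space $B$. Let $j$ be the largest dimension of a member of the cover that contains a row of $M$. Given $B$ and $j$, each row has at most $Kq^j$ choices. We have $j<r$, since otherwise $B$ is a block subspace and the columns of $M$ lie on $r$ lines.

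Suppose that $2\le j\le r-1$. Choose a row and a partition that give this member of the cover, then $r-j$ rows that complete it to $B$, and then the other $n-1-r+j$ rows. The number of choices is
$$
O\big(K^nq^{n+n(r-j)+j(n-1-r+j)}\big)=O\big(K^nq^{nr+n-j(r+1-j)}\big).
$$
In this range $j(r+1-j)\ge2(r-1)\ge r+1$, as required.

Suppose that $j=1$. At the cost of a constant factor, assume that the first $r$ rows are independent. Apply Lemma~\ref{toric} to the set of matrices of rank at most $r$. If one of the resulting toric sets contains a non-trivial matrix of rank $r$, then by Lemma~\ref{free} its projection to the first $r$ rows is a toric set of dimension less than $nr$. This leaves $2^{O(\rho+1)}q^{nr-1}$ choices for these rows, and at most $(Kq)^{n-r}$ choices for the others.
\end{proof}

\subsection{Splitting the set of entries}
For finite $T,X\subset\R^*$, let $E(T,X)$ be the number of solutions of $tx=t'x'$ with $t,t'\in T$ and $x,x'\in X$. A \emph{$K$-approximate group} is a finite set $H=H^{-1}$ containing $1$ such that $HH$ is covered by $K$ translates of $H$. We need the asymmetric Balog--Szemer\'edi--Gowers theorem and the weak polynomial Freiman--Ruzsa theorem.

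\begin{theorem}[{\cite[Theorem 2.35]{TV}}]\label{bsg}
For every $\gamma>0$ there is $C_\gamma$ with the following property. Suppose that $E(T,X)\ge2\alpha|T||X|^2$ and $|T|\le\Lambda|X|$, where $0<\alpha\le1\le\Lambda$, and put $K=C_\gamma\alpha^{-C_\gamma}\Lambda^\gamma$. Then $|X\cap xH|\ge|X|/K$ for some $x\in\R^*$ and some $K$-approximate group $H$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{GGMT}}]\label{pfr}
There is an absolute constant $C_0$ such that every finite $H\subset\mathbb Z^N$ with $|H+H|\le K|H|$ has a subset of size at least $K^{-C_0}|H|$ whose affine dimension is at most $C_0\log K$.
\end{theorem}

The next lemma is in the spirit of the decomposition of Balog and Wooley \cite{BW}. For an earlier use of Theorem~\ref{pfr} together with unit equations, see Mudgal \cite{Mud}.

\begin{lemma}\label{split}
For every $\delta>0$ there is $\eta=\eta(\delta,n)\in(0,1)$ such that, for large $q$, the set $A^*=A\setminus\{0\}$ has a partition $A_0\cup A_1\cup\dots\cup A_k$ with the following properties. We have $k\le q^\delta$, each of $A_1,\dots,A_k$ lies in a group of rank at most $\delta\log q$, and
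\begin{equation}\label{energy}
E(T,A_0)\le|T|\,q^{2-\eta}\quad\text{for all }T\subset\R^*\text{ with }|T|\le q^{n^2}.
\end{equation}
\end{lemma}
\begin{proof}
We remove the sets $A_1,A_2,\dots$ one at a time. Suppose that the current remainder $X$ violates \eqref{energy}. Then $|X|\ge q^{1-\eta/2}$, because $E(T,X)\le|T||X|^2$. Theorem~\ref{bsg} applies with $\alpha=q^{-\eta}/2$ and $\Lambda=q^{n^2}$, and gives $x$ and $H$ with $K=O_\gamma(q^{C_\gamma\eta+n^2\gamma})$.

The set $H_+$ of absolute values of the elements of $H$ is a $K$-approximate group in a finitely generated torsion-free group. Let $H'\subset H_+$ be given by Theorem~\ref{pfr}. Take a maximal family of disjoint translates $hH'$ with $h\in H_+$. They lie in $H_+H_+$, so there are at most $K^{C_0+1}$ of them, and by maximality the sets $hH'/H'$ cover $H_+$. Hence $xH$ is covered by $K^{C_0+1}$ cosets of the group generated by $-1$ and $H'/H'$. One of these cosets contains at least $q^{1-\eta/2}K^{-C_0-2}$ elements of $X$, and it generates a group of rank at most $C_0\log K+1$.

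Choose first $\gamma$ and then $\eta$ small enough. Then this part of $X$ has at least $q^{1-\delta}$ elements, and the rank is at most $\delta\log q$. We remove it, and the process ends after at most $q^\delta$ steps.
\end{proof}

\subsection{Arbitrary entries}
\begin{theorem}\label{square}
Part (i) of Theorem~\ref{main} holds when $m=n$.
\end{theorem}
\begin{proof}
Call a family of matrices \emph{negligible} if its size is $O(Sq^{-c})$ for some $c=c(n)>0$. Apply Lemma~\ref{split} with a small $\delta=\delta(n)$, and put $\eps=\eta/(100n^2)$.

Consider first the non-trivial matrices of rank $r$ with all entries in $A_1\cup\dots\cup A_k$. There are at most $q^{n^2\delta}$ ways to specify the part of each entry, and then all entries lie in one group of rank at most $n^2\delta\log q$. By Theorem~\ref{group} there are $O(Sq^{-1+O(\delta)})$ such matrices. We choose $\delta$ so that this is negligible.

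Matrices with a zero row or column are negligible by Corollary~\ref{rough}, applied to $n\times(n-1)$ matrices. Suppose that some column of a non-trivial matrix is not in the span of the other columns. Deleting it leaves a non-trivial $n\times(n-1)$ matrix of rank $r-1$. By Theorem~\ref{rect}, there are $O(q^n\cdot q^{n(r-1)+n-r-c})=O(Sq^{-c})$ such matrices. The same holds for rows.

Let $\mathcal M$ be the family of matrices of rank $r$ in which every row and every column is nonzero and lies in the span of the others. This family is closed under permutations of rows and of columns. It therefore suffices to show that its members with top left entry in $A_0\cup\{0\}$ are negligible. We distinguish two cases according to the weight $W$ of the matrix.

\medskip\noindent\emph{Case 1: $W>q^\eps$.}
There are $O(\log q)$ values of $W$, so we fix one. We discard three negligible families in turn.
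\begin{enumerate}
\item Some row of weight $W$ is not full. By Lemma~\ref{count}, there are $\tO(S/W)$ such matrices.
\item Some row has weight less than $Wq^{-\eps/(2n)}$. Repeat the count of Lemma~\ref{count}, starting from a full row of weight $W$. This row and its slice determine the row space. By \eqref{light}, the light row has only $\tO(q^{1-\eps/(2n)}W)$ choices, so there are $\tO(Sq^{-\eps/(2n)})$ such matrices.
\item Some row of weight at least $Wq^{-\eps/(2n)}$ is not full. By Lemma~\ref{count}, there are $\tO(Sq^{\eps/2}/W)$ such matrices.
\end{enumerate}
In the remaining matrices all rows are full, with weights in $[Wq^{-\eps},W]$. The slice of a full row spans the row space $B$, so a zero entry would force a zero column. Thus all entries are nonzero.

Let $F=\{y\in\R^{n-1}:(1,y)\in B\}$. This $(r-1)$-flat determines $B$, and the slice of a row with first entry $a$ is the dilate $aF$. The first column lies in the span of the others, so $(1,0,\dots,0)\notin B$. Hence $F$ belongs to the set $\mathcal F$ of $(r-1)$-flats that miss the origin. The group $\R^*$ acts freely on $\mathcal F$ by dilation.

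For a spanned $F\in\mathcal F$, let $g(F)$ be the number of points $p\in F\cap A^{n-1}$ with $Wq^{-\eps}\le w(p,F)\le W$. For the other flats let $g(F)=0$. By Lemma~\ref{weights},
\begin{equation}\label{g}
\max_F g(F)=\tO(W),\qquad \sum_Fg(F)=\tO\big(q^{(n-1)(r+\eps)}/W^{n-1}\big).
\end{equation}
Put $f(F)=\sum_{a\in A^*}g(aF)$ and $f_0(F)=\sum_{a\in A_0}g(aF)$. The number of remaining matrices with top left entry in $A_0$ is at most
\begin{equation}\label{conv}
\sum_{F\in\mathcal F}f_0(F)f(F)^{n-1}=\tO\big((qW)^{n-2}\,\|f_0\|_2\,\|f\|_2\big).
\end{equation}
The triangle inequality gives $\|f\|_2\le q\|g\|_2$. To bound $\|f_0\|_2$, let $\mathcal F_u$ be the set of flats with $2^u\le g(F)<2^{u+1}$. These flats are spanned, so $|\mathcal F_u|\le q^{n^2}$. Identify each orbit with $\R^*$, and apply \eqref{energy} to the part of $\mathcal F_u$ in that orbit. Summing over the orbits gives
$$
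\sum_{F\in\mathcal F}\big|\{a\in A_0:aF\in\mathcal F_u\}\big|^2\le|\mathcal F_u|\,q^{2-\eta}.
$$
We have $2^u|\mathcal F_u|^{1/2}\le\|g\|_2$, and there are $O(\log q)$ values of $u$. Hence $\|f_0\|_2=\tO(q^{1-\eta/2}\|g\|_2)$. By \eqref{g}, the sum \eqref{conv} is
$$
\tO\Big(q^{n-\eta/2}\,W^{n-1}\sum_Fg(F)\Big)=\tO(Sq^{n\eps-\eta/2}),
$$
which is negligible.

\medskip\noindent\emph{Case 2: $W\le q^\eps$.}
By \eqref{light}, once the row space $B$ is known, each row has at most $h=q^{1+2\eps}$ choices. For $v\in(A^*)^n$, let $\mu(v)$ be the number of $\tau\ne0$ with $\tau v\in A^n$. Let $\nu_0(\tau)$ and $\nu(\tau)$ count the elements $a$ of $A_0$ and of $A^*$, respectively, with $\tau a\in A$. Then $\sum\nu_0(\tau)^2=E(A^*,A_0)\le q^{3-\eta}$ and $\sum\nu(\tau)^2\le q^3$. By the Cauchy--Schwarz inequality,
$$
\sum_{v:\,v_1\in A_0}\mu(v)\le q^{n-2}\sum_{\tau\ne0}\nu_0(\tau)\nu(\tau)\le q^{n+1-\eta/2}.
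$$
So only $O(q^{n-\eta/4})$ vectors of $A^n$ either have a zero coordinate, or have $v_1\in A_0$ and $\mu(v)>q^{1-\eta/4}$. The first row is nonzero, so it belongs to a basis of $B$ formed by rows. The matrices whose first row is such a vector therefore number $O(q^{nr-\eta/4}h^{n-r})=O(Sq^{2n\eps-\eta/4})$, which is negligible. We may now assume that the first row belongs to
$$
P(B)=\{v\in B\cap(A^*)^n:\ \mu(v)\le q^{1-\eta/4}\}.
$$

Suppose that $|P(B)|\le q^{1-3n\eps}$. The other rows span $B$, so we can choose a basis among them before choosing the first row. This gives $O(q^{nr}h^{n-r-1}q^{1-3n\eps})=O(Sq^{-n\eps})$ matrices.

Suppose that $|P(B)|>q^{1-3n\eps}$. Choose the level $i$ so that $\Delta=2^{L-i}$ satisfies $q^{9n\eps}\le\Delta<2q^{9n\eps}$. By Lemma~\ref{crossing}, $B$ meets $O(\Delta^r)$ boxes of level $i$ in $A^n$. Hence $\Omega(|P(B)|^2/\Delta^r)$ ordered pairs of vectors of $P(B)$ share a box. At most $|P(B)|q^{1-\eta/4}$ pairs are proportional, which is a vanishing fraction of this number because $\eta/4>3n\eps+9nr\eps$. So $B$ contains $\Omega(q^{2-6n\eps}/\Delta^r)$ linearly independent pairs that share a box.

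We count the matrices together with one such pair in their row space. There are $O(q^{2n}/\Delta^n)$ choices for the pair, $O(q^{n(r-2)})$ choices for $r-2$ rows that complete it to a basis of $B$, and at most $h^{n-r+2}$ choices for the other rows. Dividing by the number of pairs for each matrix, we find that the number of matrices is
$$
O\big(q^{nr}h^{n-r+2}q^{-2+6n\eps}\Delta^{r-n}\big)=O(Sq^{8n\eps}/\Delta)=O(Sq^{-n\eps}).
$$
This is negligible too.
\end{proof}

\subsection{The leading constant}
\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is empty for $r=1$, and for $r\ge2$ it follows from Theorems~\ref{rect} and~\ref{square}. For part (ii) we count the trivial matrices.

Let $N_s$ be the number of $m\times s$ matrices of rank at most $1$. A nonzero matrix of this kind is determined by the row and the column through any nonzero entry. If it has a zero entry then it has a zero row or column, and there are $O(q^{m+s-2})$ such matrices. Otherwise, permute the rows and the columns so that absolute values are non-decreasing along every row and every column. Reading along the first row and then down the last column, we get a sequence of $m+s-1$ elements of $A$. This sequence is non-decreasing in absolute value, and it determines the permuted matrix. Only $O(q^{m+s-2})$ sequences repeat an absolute value, so
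\begin{equation}\label{rankone}
N_s\le m!\,s!\binom{q}{m+s-1}+O(q^{m+s-2}).
\end{equation}
If the columns of a matrix of rank $r$ lie on $r$ lines, then they can be partitioned into $r$ blocks of rank $1$. Multiply \eqref{rankone} over the blocks and sum over the partitions. When $m=n$ and $r\ge2$, add the transposed matrices as well. Together with part (i), this gives the upper bound.

Now let $A=\{1,2,\dots,2^{q-1}\}$. Every increasing sequence in $A$ of length $m+s-1$ defines a matrix of rank $1$ whose entries are powers of $2$ between the first and the last term. These entries belong to $A$, and the $m!\,s!$ rearrangements of the matrix are distinct. So equality holds in \eqref{rankone}.

It remains to bound the overcount. By Corollary~\ref{rough}, there are $\tO(q^{mr+n-r-1})$ matrices of rank less than $r$, and each is counted $O(1)$ times. A matrix of rank $r$ arises from at most one partition of its columns. Finally, let $m=n$ and $r\ge2$, and suppose that both the rows and the columns lie on $r$ lines. Given the two partitions, such a matrix is determined by an $r\times r$ submatrix and one entry of each remaining row and column. There are $O(q^{r^2+2(n-r)})=O(q^{nr+n-r-1})$ of these matrices.
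\end{proof}

\section{Determinants and parallel hyperplanes}\label{sec:det}
Let $n\ge3$. Write an $n\times n$ matrix as $(V,v)$, where $v$ is the last row. If the rows of $V$ are independent, they span a hyperplane $\pi_V$. As in \cite{FRS}, the equations $\det(V,x)=t$ define hyperplanes $\pi_{V,t}$ parallel to $\pi_V$. Here different matrices $V$ may give the same hyperplane, and we control this repetition through the number of grid points on $\pi_V$.

\begin{lemma}\label{parallel}
Let $U,W\ge1$. There are $\tO(q^{n^2}U^{n-1}/W^n)$ matrices $(V,v)$ for which the rows of $V$ are independent, $|\pi_V\cap A^n|\le U$, and $w(v,v+\pi_V)\ge W$.
\end{lemma}
\begin{proof}
Let $j\le n-1$ be the order of $v+\pi_V$. By Lemma~\ref{weights}(b), there are $\tO(q^n(q^j/W)^n)$ choices for $v$ and the affine hull of the grid points of $v+\pi_V$. The direction of this flat is a $j$-dimensional subspace of $\pi_V$. There are $O(q^{n(n-1-j)})$ choices for $n-1-j$ rows of $V$ that complete it to $\pi_V$, and at most $U^j$ choices for the other rows.
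\end{proof}

\subsection{Repeated determinants}
\begin{theorem}\label{repeated}
For every $t\ne0$ we have $D_n(A,t)=\tO\big(q^{n^2-n+2-\frac3{n+1}}\big)$.
\end{theorem}
\begin{proof}
Let $U$ and $W$ be powers of $2$. Let $N$ count the matrices of determinant $t$ with $U\le|\pi_V\cap A^n|<2U$ and $w(v,\pi_{V,t})=W$. There are $O(\log^2q)$ relevant pairs $(U,W)$, so it suffices to bound $N$.

By Lemma~\ref{weights}(a), each $V$ has $\tO(W)$ admissible last rows. There are at most $q^{n^2-n}$ matrices $V$. Each relevant $V$ also extends to at least $U$ singular matrices, so by Theorem~\ref{main} there are $O(q^{n^2-n+1}/U)$ of them. Together with Lemma~\ref{parallel}, this gives
$$
N=\tO(q^{n^2-n}W),\qquad N=\tO(q^{n^2-n+1}W/U),\qquad N=\tO(q^{n^2}U^{n-1}/W^n).
$$
Multiply the first bound, the $(n-1)$st power of the second, and the third. We get $N^{n+1}=\tO(q^{n^3+n-1})$, and $n^3+n-1=(n+1)(n^2-n+2)-3$.
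\end{proof}

\subsection{Distinct determinants}
\begin{theorem}\label{distinct}
The $n\times n$ matrices with entries in $A$ have at least $q^{n-1+\frac1n}/(\log q)^{O(1)}$ distinct determinants.
\end{theorem}
\begin{proof}
Theorem~\ref{main} gives $D_n(A,0)=O(q^{n^2-n+1})$. By Markov's inequality, at least half of the $q^{n^2-n}$ matrices $V$ have independent rows and satisfy $|\pi_V\cap A^n|=O(q)$. They extend to at least $q^{n^2}/2$ matrices $(V,v)$. Put $W=q^{1-1/n}(\log q)^C$ with a large constant $C$. By Lemma~\ref{parallel}, at least $q^{n^2}/4$ of these matrices satisfy $w(v,v+\pi_V)\le W$.

On the other hand, suppose that the determinant takes $k$ values. Then for each $V$ the grid is covered by $k$ hyperplanes $\pi_{V,t}$. By Lemma~\ref{weights}(a), each of them has $\tO(W)$ points of weight at most $W$. Hence $q^{n^2}/4=\tO(q^{n^2-n}kW)$, and the bound follows.
\end{proof}

\section{Discussion and open problems}\label{sec:open}
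Theorem~\ref{main} answers the question about rank for all real sets, and so it also applies to sets of arithmetic origin. For instance, suppose that each entry is the value of a fixed non-constant polynomial at its own integer variable in $[-H,H]$, as in \cite{MoOS}. Taking $A$ to be the set of all these values, we see that $O(H^{mr+n-r})$ choices of the variables give rank $r$, with a constant that also depends on the degrees.

For square matrices our constant $c$ is very small, mainly because of Theorem~\ref{bsg}. It would be interesting to find the true order of the number of singular matrices without two proportional rows or columns.

The bounds of Section~\ref{sec:det} are not known to be tight. The set $\{1,\dots,q\}$ has $O(q^n)$ distinct determinants, and so some nonzero value occurs $\Omega(q^{n^2-n})$ times. A natural first goal is to decide whether $D_n(A,t)=O(q^{n^2-n+1})$ for all $t\ne0$.

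Finally, Lemma~\ref{crossing} relies on the order of the real numbers. We do not know whether part (i) of Theorem~\ref{main} holds for arbitrary sets of complex numbers.

\end{document}
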